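# A Threshold for Spin Multiplets in a One-dimensional Quantum Dot

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low lying spectrum of $N$ electrons with softened Coulomb repulsion in a one-dimensional square well is studied for arbitrary $N$. If the mean electron distance obeys $r_s\ge C(\ln N)^{5/2}$, the lowest $2^N$ levels are proved to form an isolated multiplet. They agree with the levels of an antiferromagnetic nearest neighbour Heisenberg chain, up to an error exponentially small compared with the width of the multiplet. The exponent $5/2$ is optimal: in a dilute dot with $r_s\le c(\ln N)^{5/2}$, vibrational levels enter the multiplet. Above the threshold the largest exchange constant $J$ satisfies $-\ln J\asymp r_s^{1/2}(\ln N)^{-1/4}$. All constants depend only on the width of the wire.

## *Introduction*

At low density, electrons in a short wire form a Wigner molecule. Häusler and Kramer [1] diagonalized this system numerically for $N\le4$. They found multiplets of $2^N$ states, and explained the spacing between multiplets by vibrations and the splitting within them by tunneling. Later work developed this picture in several ways:

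- Pocket state and lattice approximations map the lowest multiplet onto a Heisenberg model [2]. For recent calculations on small systems see [3].
- Semiclassical and instanton calculations for rings and infinite wires give $J\propto\exp(-\eta\sqrt{r_s})$ with $\eta\approx2.80$, together with the prefactor [4–6].
- For dilute fermions with short range repulsion, the ground state energy is known rigorously in terms of the Heisenberg chain [7].

The Coulomb results are numerical or formal asymptotics. The standard rigorous theory of multiple wells [8] keeps the number of degrees of freedom fixed, and the estimates of [9], which are uniform in the dimension, concern a double well. Here there are $N!$ wells, and the vibrational gap closes as $N$ grows. To our knowledge the Heisenberg description of the Wigner molecule has not been proved, nor has its range of validity in $N$ been determined. We do both.

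The mechanism is as follows. The Coulomb energy is of order $N^2\ln N/L$, so the force on each wall is of order $\ell^{-2}$, where $\ell=r_s/\sqrt{\ln N}$. This force squeezes the outermost electrons to a distance of order $\ell$. Such crowding is known for classical charges on a needle [10]. The outermost pair therefore has an exchange energy $\exp(-\mathrm{const}\sqrt\ell)$, while the softest vibration has an energy of roughly $1/N$. The two meet at $\ell\sim\ln^2N$.

The next section defines the model and states the result. The third derives estimates from the dependence of ground state energies on $L$. The fourth treats vibrations and tunneling and completes the proof.

## *Electrons in a square well*

Lengths are measured in Bohr radii and energies in Hartrees. We consider $N\ge2$ spin-$\frac12$ fermions in $[0,L]$ with hard walls and the interaction of [1],
$$H=-\tfrac12\Delta+U,\qquad U=\sum_{i<l}V(x_l-x_i),\qquad V(x)=(x^2+\lambda^2)^{-1/2}.$$
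The width $\lambda>0$ is fixed. Positive constants $c,C$ depend only on $\lambda$ and may change from line to line. We put
$$r_s=L/(N-1),\qquad \ell=r_s/\sqrt{\ln N}.$$

A wave function is determined by its restriction to the chamber $\mathcal C=\{0<x_1<\dots<x_N<L\}$. Let $g_j=x_{j+1}-x_j$, let $F_j$ be the face $g_j=0$, and let $\Pi_j=\frac14-\mathbf S_j\cdot\mathbf S_{j+1}$ be the singlet projector. The eigenvalues $E_1\le E_2\le\dots$ of $H$, with multiplicity, are those of the form
$$h[u]=\int_{\mathcal C}\left(\tfrac12|\nabla u|^2+U|u|^2\right)$$
on $H^1$ functions with values in $(\mathbb C^2)^{\otimes N}$ that satisfy $u=\Pi_ju$ on each $F_j$. All functions in this paper vanish at the walls.

We also use $h$ on scalar functions. With all faces free, its lowest eigenvalue $E_B$ is the ground state energy on $[0,L]^N$ without any symmetry condition. With $u=0$ on all faces, it is the ground state energy $E_F$ of the spin polarized dot.

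For a given pair $(j,j+1)$ we use the coordinate $r=g_j$, and collect the midpoint $X$ of the pair and the other positions in $y$. Then
$$dx=dr\,dy,\qquad \tfrac12|\nabla u|^2=|\partial_ru|^2+|\nabla'u|^2,\qquad |\nabla'u|^2=\tfrac14|\partial_Xu|^2+\tfrac12\sum_{i\ne j,j+1}|\partial_iu|^2 .$$
Adding the *contact term* $\alpha\int|u(0,y)|^2dy$ to $h$ interpolates between a singlet ($\alpha=0$) and a triplet ($\alpha=\infty$).

Fix $a=\max(\lambda,20)$. Let $e_j(\alpha)$ be the lowest eigenvalue, with the contact term on $F_j$, for functions vanishing outside
$$D_j=\{x\in\mathcal C:\ g_k>a\text{ for all }k\ne j\}.$$
The exchange constants are defined by
$$J_j=e_j(\infty)-e_j(0),\qquad J=\max_jJ_j .$$
Thus $J_j$ is the singlet–triplet splitting of one pair when all other collisions are forbidden.

**Theorem.** *There are constants $r_0,c,C>0$, depending only on $\lambda$, such that the following holds for all $N\ge2$ and $r_s\ge r_0$.*

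*(A) If $r_s\ge C(\ln N)^{5/2}$, exactly $2^N$ eigenvalues lie at or below $E_F$, and*
$$E_{2^N}=E_F,\qquad E_{2^N+1}\ge E_F+\frac{c}{NL^2}.\tag{1}$$
*All $J_j$ are positive, and*
$$e^{-C\sqrt\ell}\le J\le e^{-c\sqrt\ell}.\tag{2}$$
*If $\mu_1\le\dots\le\mu_{2^N}$ are the eigenvalues of $\sum_{j=1}^{N-1}J_j(\mathbf S_j\cdot\mathbf S_{j+1}-\frac14)$, then*
$$|E_k-E_F-\mu_k|\le J\,e^{-c\sqrt\ell},\qquad 1\le k\le2^N.\tag{3}$$
*The same estimate holds within each sector of total spin.*

*(B) If $r_s\le c(\ln N)^{5/2}$, at least $\frac54\,2^N$ eigenvalues lie at or below $E_F$.*

We use two standard identities [11]. If $\sum_n\chi_n^2=1$, and if $\psi$ is a ground state of energy $e$, then for real Lipschitz functions $\chi_n,\eta$,
$$h[u]=\sum_nh[\chi_nu]-\tfrac12\int\sum_n|\nabla\chi_n|^2|u|^2,\qquad h[\eta\psi]-e\|\eta\psi\|^2=\tfrac12\int|\nabla\eta|^2\psi^2 .\tag{4}$$
Both remain true with a contact term. We also use the theorem of Andrews and Clutterbuck [12]: on a bounded convex domain of diameter $d$, the two lowest Dirichlet eigenvalues of $-\Delta$ plus a convex potential differ by at least $3\pi^2/d^2$.

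Scalar ground states are taken positive and normalized. We assume $r_s\ge r_0\ge1$ throughout, with $r_0$ sufficiently large.

## *Ground state energies and the force on the walls*

Confining the $i$-th electron to the middle third of $[(i-1)L/N,\,iL/N]$ gives
$$E_B\le E_F\le C_0L/\ell^2 .\tag{5}$$
Conversely, $\nu\ge2$ ordered points in an interval of length $L'$ satisfy
$$\sum_{i<l}\frac1{x_l-x_i+b}\ge\frac{c\,\nu^2\ln\nu}{L'}\qquad\text{for }0<b\le 2L'/\nu.\tag{6}$$
Indeed $\sum_i(x_{i+k}-x_i)\le kL'$. By Cauchy–Schwarz, the terms with $l-i=k\le\nu/2$ therefore contribute at least $\nu^2/(4(k+2)L')$.

The *end problem* is the scalar problem with the contact term on $F_1$ and $u=0$ on all other faces. Its ground state energy is denoted by $\mathcal E_\alpha$, so $\mathcal E_\infty=E_F$.

Compressing a state by a factor $\theta<1$ multiplies each term of its energy by at most $\theta^{-2}$. Hence, for $e=E_B$ or $e=\mathcal E_\alpha$ and all $s\ge0$,
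$$e(L)-e(L+s)\le 2s\,e(L)/L\le 2C_0\,s/\ell^2 .\tag{7}$$
Inserting extra length between two electrons thus costs little. The first lemma turns this into an operator inequality, without giving up any fraction of the extensive ground state energy.

**Lemma 1.** *There is a constant $\delta>0$ with the following property. Put $R=\delta\ell$ and $W=\sum_jV(g_j)\mathbf 1(g_j\le R)$. For $\ell\ge C$ and all $u$, with no condition on the faces,*
$$h[u]-E_B\|u\|^2\ge0.9\int W|u|^2-Ne^{-c\sqrt\ell}\,\|u\|^2 .\tag{8}$$

*Proof.* Extend $u$ and $W$ symmetrically to $[0,L]^N$. We may assume $R\ge\lambda$.

We first localize the order of the particles. Take a smooth $\omega$ supported in $(-R/2,R/2)$ with $\int\omega^2=1$ and $\int\omega'^2\le C/R^2$. For a permutation $\pi$, let $\chi_\pi(x)$ be the $L^2$ norm of $z\mapsto\prod_i\omega(z_i-x_i)$ on $\{z_{\pi(1)}<\dots<z_{\pi(N)}\}$. Then
$$\sum_\pi\chi_\pi^2=1,\qquad \sum_\pi|\partial_i\chi_\pi|^2\le\int\omega'^2 .$$
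Moreover $\partial_i\chi_\pi=0$ unless another particle is within $R$ of $x_i$. The localization error in (4) is therefore at most $CR^{-2}\#\{j:g_j\le R\}\le CW/R$.

By symmetry it suffices to treat $\pi=\mathrm{id}$. On the support of $\chi_{\rm id}$ we have $x_l-x_i\ge-R$ for all $l>i$. Put $\gamma_j=x_{j+1}-x_j$. Let $\theta(\gamma)$ equal $\pi/2$ for $\gamma\le2R$, equal $\frac\pi2\exp(-(\gamma-2R)/(25\sqrt R))$ on $[2R,3R]$, fall linearly to zero on $[3R,4R]$, and vanish beyond. Then
$$\theta'^2\le\frac{\sin^2\theta}{200R}+e^{-c\sqrt R}.$$
Localize again with
$$\zeta_I=\prod_{j\in I}\sin\theta(\gamma_j)\prod_{j\notin I}\cos\theta(\gamma_j),\qquad I\subset\{1,\dots,N-1\}.$$
Since $\sum_I|I|\zeta_I^2=\sum_j\sin^2\theta(\gamma_j)$, the error is
$$\sum_j\theta'(\gamma_j)^2\le\sum_I\frac{|I|}{200R}\,\zeta_I^2+Ne^{-c\sqrt R}.$$

In the piece $\zeta_I\chi_{\rm id}u$, translate each $x_i$ by $\ell\cdot\#\{j\in I:j<i\}$. The kinetic energy is unchanged, and the new function lives in a box of length $L+\ell|I|$. No pair distance decreases, because $\ell\ge2R$.

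Two kinds of pairs are moved from a distance at most $4R$ to a distance at least $\ell-R$:

- the pairs $(j,j+1)$ with $j\in I$;
- all pairs $i<l$ with $|x_l-x_i|\le R$, since then $\gamma_i\le2R$ and so $i\in I$.

Each such pair loses at least the fraction $1-5\delta$ of its energy. For small $\delta$, the decrease of $U$ is thus at least $(1-5\delta)W$ and also at least $|I|/(5R)$. Hence it is at least
$$0.95(1-5\delta)W+\frac{|I|}{100R}.$$
By (7), the energy of the translated function is at least $E_B-2C_0\delta|I|/R$ per unit norm. If $\delta\le1/200$ and $\delta\le1/(400C_0)$, the terms proportional to $|I|$ have a nonnegative sum. Adding the pieces gives (8) for large $R$. ∎

The second lemma shows that the wall does compress the first pair. Let $n(t)=\#\{l\ge3:x_l-x_2\le t\}$.

**Lemma 2.** *In the ground state $\psi$ of the end problem with $\alpha=1$,*
$$\langle n(t)\rangle\le C(1+t)/\ell,\qquad \mathrm{Prob}(g_1\le2G)\ge\tfrac12,\tag{9}$$
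*where $G=K(1+\ell)$ and $K\ge1$ is a constant.*

*Proof.* Let $t\ge\lambda$ and $1\le k\le N-2$, and put $j=1+\lfloor(k+1)/2\rfloor\ge2$. Translate $x_{j+1},\dots,x_N$ by $3t$. This gives an admissible function in a box of length $L+3t$, because $\psi$ vanishes on $F_j$. Where $n(t)\ge k$, at least $k^2/4$ pairs each lose an energy of at least $1/(3t)$. By (7),
$$\mathrm{Prob}(n(t)\ge k)\le\min\{1,\,Ct^2/(k\ell)^2\}.$$
Summing over $k$ gives the first bound. For $t<\lambda$ use monotonicity in $t$.

Next we show that
$$\mathcal E_1(L-s)-\mathcal E_1(L)\ge c\,s/\ell^2\qquad(0\le s\le L/2).\tag{10}$$
Dilate the ground state of the shorter box to length $L$. The kinetic and contact terms decrease, no pair energy increases, and a pair at distance $d\ge\lambda$ loses at least $c(s/L)/(d+r_s)$. By (6), the sum of $1/(d+r_s)$ over all pairs is at least $cL/\ell^2$. The mean number of pairs with $d<\lambda$ is at most $\mathcal E_1(L-s)/V(\lambda)\le CL/\ell^2$. They contribute at most $CL/(\ell^2r_s)$ to that sum, which proves (10) for large $r_0$.

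Now suppose that $\mathrm{Prob}(g_1>2G)>\frac12$, so in particular $2G\le L$. Multiply $\psi$ by a cutoff in $g_1$ rising linearly from $0$ at $G$ to $1$ at $2G$, and normalize. By (4) this costs at most $2/G^2$.

Then move electron 1 to the right by $s=G/2$, which gives a state in $[s,L]$. Since $|V'(x)|\le x^{-2}$, the potential rises by at most $s\sum_{l\ge2}(s+x_l-x_2)^{-2}$. By the first bound in (9), the mean of this is at most $C(1/G+1/\ell)$. So (10) gives $cG/\ell^2\le C(1/G+1/\ell)$, which is false for large $K$. ∎

## *Vibrational and tunneling excitations*

### The softest vibration

The following argument is a variant of the usual sum rule bound for collective modes.

**Lemma 3.** *For $N\ge8$, the gap $\Omega$ between the two lowest eigenvalues of the end problem with $\alpha=0$ satisfies*
$$\Omega\le C\sqrt{\ln N}\,/(Nr_s^{3/2}).$$

*Proof.* Let $\psi$ be the ground state. Apply the flow of the vector field $\beta(x)=(L/\pi)\sin(\pi x/L)$ to every coordinate, and let $\psi_t$ be the unitarily transported state. The flow preserves walls and faces. For $|t|\le1$ it multiplies distances by factors bounded above and below, with bounded $t$-derivatives.

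Since $|xV'|+|x^2V''|\le CV$, a change of variables gives $|\partial_t^2h[\psi_t]|\le C(h[\psi]+N/L^2)\le CL/\ell^2$. The energy is minimal at $t=0$. Hence the part of $\psi_t$ orthogonal to $\psi$ obeys
$$\Omega\,\|\psi_t^\perp\|^2\le Ct^2L/\ell^2 .$$

Put $A=\sum_i\int_0^{x_i}\beta$ and $\Lambda=\langle\sum_i\beta(x_i)^2\rangle$. By (4), $\mathrm{Var}\,A\le\Lambda/(2\Omega)$. Under the flow $\langle A\rangle$ changes by $t\Lambda+O(t^2)$. This change is also at most $2\sqrt{\mathrm{Var}\,A}\,\|\psi_t^\perp\|+O(t^2)$. Letting $t\downarrow0$ yields $\Omega^2\le CL/(\ell^2\Lambda)$.

It remains to show $\Lambda\ge cNL^2$. If at least $N/4$ electrons lie within $\varepsilon L$ of one wall and $r_s\ge\lambda/\varepsilon$, then (6) gives $U\ge cL/(\varepsilon\ell^2)$. For a small constant $\varepsilon$, this has probability at most $\frac12$ by (5). Otherwise at least $N/2$ electrons have $\beta(x_i)\ge cL$. ∎

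### Tunneling at the end of the molecule

Let $f$ solve $f''=Vf$ on $[0,\infty)$ with $f(0)=f'(0)=1$. Then $f'/f$ is positive and bounded. For $r\ge1$ compare with $f''=f/r$, whose solutions are $\sqrt r\,I_1(2\sqrt r)$ and $\sqrt r\,K_1(2\sqrt r)$. This gives
$$f(r)\le C(1+r)e^{2\sqrt r}.\tag{11}$$

**Lemma 4.** $\ E_F-\mathcal E_0\ge\exp\left(-C(\sqrt\ell+1/\sqrt\ell)\right)$.

*Proof.* Let $\psi$ be as in Lemma 2, in the coordinates of the pair $(1,2)$, and let $p(r)=\|\psi(r,\cdot)\|$. Using $\psi$ as a trial state at $\alpha=0$ gives
$$E_F-\mathcal E_0\ge\mathcal E_1-\mathcal E_0\ge p(0)^2.\tag{12}$$
Define the energy of a function on the slice at $r$ by
$$k_r[w]=\int\left(|\nabla'w|^2+(U(r,y)-\mathcal E_1)w^2\right)dy .$$

We first select a good slice. Let $\zeta(r)$ equal 1 up to $2G$ and fall linearly to 0 at $3G$. Put $p_0=(32G)^{-1/2}$ and $\vartheta=\zeta^2(1-p_0/p)_+$. Test the eigenvalue equation with $\vartheta\psi$, drop the contact term, and use $\|\partial_r\psi\|\ge|p'|$. This gives
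$$\int\vartheta\,k_r[\psi]\,dr\le-\int p'\left(\zeta^2(p-p_0)_+\right)'dr\le\int\zeta'^2p^2dr\le G^{-2}.$$
By (9), $\int\vartheta p^2dr\ge\frac12-p_0\sqrt{2G}=\frac14$ and $\langle n(\lambda)\rangle\le C/\ell$. So there is $r_*\in(0,3G)$ with $p(r_*)>p_0$ and
$$k_{r_*}[\psi]+\lambda^{-1}\!\int n(\lambda)\,\psi(r_*,y)^2dy\le\kappa\,p(r_*)^2,\qquad\kappa=C/\ell .$$

Now reduce $r$ below $r_*$ at fixed $y$. The interaction of the pair with an electron farther than $\lambda$ from $x_2$ does not increase, because $V$ is convex on $[\lambda,\infty)$. For each of the remaining $n(\lambda)$ electrons it increases by at most $1/\lambda$. Let $w$ be the normalization of $(\psi(r_*,\cdot)-t)_+$. For small $t>0$ we obtain
$$k_r[w]\le V(r)+2\kappa\qquad(0\le r\le r_*).$$

The slices of $\mathcal C$ grow as $r$ decreases, and $w$ has compact support in the slice at $r_*$. Hence $\psi$ is smooth and positive on $[0,r_*]\times\operatorname{supp}w$. Put $\Gamma(r)=\int w^2\ln\psi(r,y)\,dy$. The function $q=\ln\psi$ solves
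$$q_{rr}+q_r^2+\nabla'^2q+|\nabla'q|^2=U-\mathcal E_1 .$$
Integrate against $w^2$. Integration by parts gives $\int w^2(\nabla'^2q+|\nabla'q|^2)\ge-\int|\nabla'w|^2$. With Cauchy–Schwarz and the boundary condition $\partial_r\psi=\psi$ on $F_1$, we get
$$\Gamma''+\Gamma'^2\le k_r[w]\le V+2\kappa,\qquad\Gamma'(0)=1 .$$
The function $f'/f+\sqrt{2\kappa}$ satisfies the opposite Riccati inequality and starts above $1$, so it bounds $\Gamma'$ from above.

Jensen's inequality now yields
$$\ln p(0)^2\ge\int w^2\ln\frac{\psi(0,y)^2}{w^2}\ge\int w^2\ln\frac{\psi(r_*,y)^2}{w^2}-2\ln f(r_*)-2r_*\sqrt{2\kappa}.$$
The last integral is at least $\ln\|(\psi(r_*,\cdot)-t)_+\|^2$, which exceeds $\ln p_0^2$ for small $t$. Since $r_*\le3K(1+\ell)$, the claim follows from (11) and (12). ∎

**Proof of (B).** Let $r_0\le r_s\le c_1(\ln N)^{5/2}$ with $c_1$ small. Then $N$ is large, $\sqrt\ell\le\sqrt{c_1}\ln N$, and $1/\sqrt\ell\le(\ln N)^{1/4}$. Lemmas 3 and 4 give
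$$E_F-\mathcal E_0\ge N^{-1/2}>\Omega .$$
So the end problem with $\alpha=0$ has two eigenfunctions below $E_F$. Multiply these by spin vectors in the range of $\Pi_1$, and multiply the polarized ground state by spin vectors in the kernel of $\Pi_1$. All these functions satisfy the fermionic face conditions, and the two families are pointwise orthogonal in spin space. They span a space of dimension $2\cdot2^{N-2}+3\cdot2^{N-2}$ on which $h\le E_F$. The min–max principle gives (B). ∎

### Isolation of the multiplet

From now on we assume the hypothesis of (A), that is, $\ell\ge C_1\ln^2N$ with $C_1$ large. We write $X\lesssim Y$ for $X\le(NL)^CY$, and $\tau$ for any bound of the form $e^{-c\sqrt\ell}$. These constants $c,C$ do not depend on $C_1$. Since $NL\le N^3\ell$, any fixed power of $NL$ can be absorbed into $\tau$ once $C_1$ is large enough. We do this finitely many times.

Let $g_{(1)}\le g_{(2)}$ be the two smallest gaps, with $g_{(2)}=\infty$ if $N=2$. Let $\varphi$ be the Dirichlet ground state on $D=\{g_{(1)}>a\}$, extended by zero. Denote its energy by $E_D$, and put $Q=h-E_D\|\cdot\|^2$. The set $D$ is convex and $U$ is convex on it. By [12], the gap above $E_D$ on $D$ is at least $3\pi^2/(2NL^2)$.

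By Lemma 1, every normalized $u$ with $h[u]\le E_B+\tau$ has weight at most $\tau$ in $\{g_{(1)}\le R\}$. Let $\chi=\sin\theta(g_{(1)})$ and $\bar\chi=\cos\theta(g_{(1)})$, where $\theta$ now rises linearly from $0$ at $a$ to $\pi/2$ at $2a$. Multiplying the ground state of energy $E_B$ by $\chi$ and using (4) gives $E_D\le E_B+\tau$. Therefore
$$E_B\le E_F,\ e_j(\alpha)\le E_D\le E_B+\tau,\qquad\int_{g_{(1)}\le R}\varphi^2\le\tau,\tag{13}$$
where the first chain holds for both $E_F$ and $e_j(\alpha)$. In particular $J\le\tau$, which is the upper bound in (2). Lemma 1 also gives
$$Q[u]\ge0.85\int W|u|^2\ge\frac cR\|u\|^2\qquad\text{if }\operatorname{supp}u\subset\{g_{(1)}\le R\}.\tag{14}$$

For general $u$, estimate one half of $h-E_B$ by Lemma 1, and localize the other half with $\chi,\bar\chi$. On $\{g_{(1)}\le2a\}$ the gain is at least $0.45V(2a)\ge0.2/a$. The localization error is at most $\pi^2/(8a^2)\le0.1/a$. Hence
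$$Q[u]\ge\tfrac12Q[\chi u]+c\|\bar\chi u\|^2-\tau\|u\|^2 .$$
If $u\perp\varphi$, then $|\langle\varphi,\chi u\rangle|\le\tau\|u\|$ by (13). The gap on $D$ now yields
$$Q[u]\ge\frac c{NL^2}\|u\|^2,\qquad\|u\|_{H^1}^2\lesssim Q[u]\qquad(u\perp\varphi).\tag{15}$$

Applied to each spin component, (15) gives $E_{2^N+1}\ge E_D+c/(NL^2)$. The polarized ground state times an arbitrary spin vector is admissible, so $E_{2^N}\le E_F$. Since $E_F$ is itself an eigenvalue, (1) follows.

### Single and double collisions

We next bound the probability of a close encounter by the exchange constant itself. The link between exchange and the wave function near contact goes back to Herring [13] and is the basis of [6]. We need it as an inequality valid for all $N$.

**Lemma 5.** *All $J_j$ are positive. For $0\le t\le L$ and $\rho=R/200$,*
$$\int_{g_j\le t}\varphi^2\lesssim J_j\,e^{4\sqrt t},\qquad\int_{g_{(2)}\le2\rho}\varphi^2\le\tau J .\tag{16}$$

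*Proof.* Let $\psi_j$ be the ground state on $D_j$ with $\alpha=1$. We claim that $\psi_j(r,y)/f(r)$ is nonincreasing in $r$. The Hamiltonian is a sum of three operators:

- $h_r=-\partial_r^2+V(r)$ on the half line, with $u'(0)=u(0)$;
- the kinetic energy in $y$;
- the potential $Y$, equal to $U-V(r)$ on $D_j$ and to $+\infty$ outside.

Every nonempty $r$-section of $D_j$ is an interval starting at $0$, and $V$ is convex on $[a,\infty)$. So $Y$ is nondecreasing in $r$.

Consider the closed cone of functions $u\ge0$ with $u/f$ nonincreasing in $r$. It is preserved by the heat flow in $y$ and by multiplication with $e^{-s\min(Y,m)}$. It is also preserved by $e^{-sh_r}$. Indeed, $f^{-1}e^{-sh_r}f$ is the transition operator of a reflected one-dimensional diffusion with bounded drift $2f'/f$. Two copies of it, coupled when they meet, keep their order. By the Trotter formula and the limit $m\to\infty$, the full semigroup preserves the cone. Applying it to $f\mathbf 1_{D_j}$ for long times proves the claim.

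As in (12), $J_j\ge\int\psi_j(0,y)^2dy$. Hence
$$\int_{g_j\le t}\psi_j^2\le J_j\int_0^tf^2\lesssim J_je^{4\sqrt t}.\tag{17}$$
Taking $t=L$ shows $J_j>0$. Cutting off $\psi_j$ between $g_j=a$ and $g_j=2a$ gives $E_D-e_j(1)\le CJ_j$. By (15), the second eigenvalue of the problem on $D_j$ is at least $E_D+c/(NL^2)$. Since $\varphi$ is admissible there and has energy $E_D$,
$$\|\varphi-\langle\psi_j,\varphi\rangle\psi_j\|^2\lesssim J_j .$$
Together with (17), this proves the first bound in (16).

For the second bound we use an Agmon weight [11],
$$\Phi=\sum_j\phi(g_j),\qquad\phi(g)=1.7\left(\sqrt R-\sqrt{\max(g,2\rho)}\right)_+ .$$
All $\phi'(g_j)$ have the same sign, so $\frac12|\nabla\Phi|^2\le\sum_j\phi'(g_j)^2\le0.8\,W$ for large $R$. Applying (4) and (14) to $(e^\Phi-1)\varphi$ gives
$$0.85\int W(e^\Phi-1)^2\varphi^2\le0.8\int We^{2\Phi}\varphi^2 .$$
Therefore $\int We^{2\Phi}\varphi^2\le C\int W\varphi^2\lesssim Je^{4\sqrt R}$, by the first bound. Where $g_{(2)}\le2\rho$ we have $2\Phi\ge6\sqrt R$ and $W\ge c/R$. This proves the second bound. ∎

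The factor $J$ in the second bound is essential. It makes double collisions, and with them ring exchange, negligible compared with pair exchange, although we know $-\ln J$ only up to a constant factor.

### The fine structure

We treat four problems at once: the electron problem, the polarized scalar problem, and the scalar problems on $D_j$ with $\alpha=0$ and $\alpha=\infty$. Let $\mathcal X$ be the form domain and $\mathcal S$ the spin space, with $\mathcal S=\mathbb C$ in the scalar cases. Orthogonality to $\varphi$ is meant componentwise.

*Reduction to a matrix.* For $\sigma\in\mathcal S$ define the Schur complement
$$M(\sigma)=\min\{Q[\varphi\sigma+v]:\ v\in\mathcal X,\ v\perp\varphi\}\le0 .$$
Let $|\sigma|=1$ and $b(w)=Q(\varphi\sigma,w)$, where $Q(\cdot,\cdot)$ is the sesquilinear form. By (15) there is a unique minimizer $v$, linear in $\sigma$. It satisfies
$$Q(v,w)=-b(w)\quad(w\in\mathcal X,\ w\perp\varphi),\qquad M(\sigma)=b(v).\tag{18}$$

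The functional $b$ annihilates functions that vanish outside $D$. So only the $H^1$ norm of $\varphi$ near $\{g_{(1)}\le a\}$ enters. By (4), a local $H^1$ norm of $\varphi$ is $\lesssim$ its $L^2$ norm on a unit neighbourhood. Lemma 5 therefore gives $\|b\|\lesssim\sqrt J$ in the dual norm of $H^1$, and hence $\|v\|_{H^1}\lesssim\sqrt J$.

Let $M_k$ and $z_k$ be the $k$-th eigenvalues of $M$ and $Q$, for $k\le\dim\mathcal S$. The definition of $M$, the sign $M_k\le0$ and the min–max principle give $z_k\ge M_k$. The trial functions $\varphi\sigma+v(\sigma)$ give $z_k-M_k\lesssim J^2$. Thus
$$|z_k-M_k|\le\tau J.\tag{19}$$

*Separation of the faces.* Define
$$Z_j=\{g_j\le2a,\ g_k\ge\rho/2\ \ (k\ne j)\}\ \subset\ T_j=\{g_j<\rho/4,\ g_k>\rho/4\ \ (k\neq j)\}.$$
The sets $T_j$ are disjoint, and the only face that $T_j$ touches is $F_j$. The distance from $Z_j$ to $\mathcal C\setminus T_j$ exceeds $\rho/8$.

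Choose cutoffs $\eta_j$ with bounded gradients, supported in $Z_j$ and equal to 1 on $\{g_j\le a,\ g_k\ge\rho\ (k\ne j)\}$. Put $b_j(w)=b(\eta_jw)$. Outside $D$, the function $1-\sum_j\eta_j$ vanishes unless $g_{(2)}\le\rho$. So Lemma 5 gives
$$\|b_j\|\lesssim\sqrt J,\qquad\Big\|b-\sum_jb_j\Big\|\le\tau\sqrt J.\tag{20}$$

Let $\mathcal X_j$ consist of the functions in $\mathcal X$ that vanish outside $T_j$. By (14) there is a unique $v_j\in\mathcal X_j$ with $Q(v_j,w)=-b_j(w)$ for all $w\in\mathcal X_j$. Put $m_j(\sigma)=-b_j(v_j)$, so that $0\le m_j(\sigma)\lesssim J$.

Test this equation with $e^{2\Theta}v_j$, where $\Theta=c'R^{-1/2}\operatorname{dist}(x,Z_j)$ and $c'$ is a small constant. Since $\Theta=0$ on $Z_j$,
$$Q[e^\Theta v_j]-\tfrac12\int|\nabla\Theta|^2e^{2\Theta}|v_j|^2=m_j(\sigma).$$
By (14), $\|e^\Theta v_j\|_{H^1}\lesssim\sqrt J$. So the $H^1$ norm of $v_j$ beyond distance $\rho/32$ from $Z_j$ is at most $\tau\sqrt J$.

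Let $\tilde v_j=\xi_jv_j$, where the cutoff $\xi_j$ falls from 1 to 0 between the distances $\rho/32$ and $\rho/16$. The difference $Q(\xi_jv_j,w)-Q(v_j,\xi_jw)$ involves $v_j$ only on the support of $\nabla\xi_j$. Hence
$$|Q(\tilde v_j,w)+b_j(w)|\le\tau\sqrt J\,\|w\|_{H^1}\qquad\text{for all }w\in\mathcal X .$$
Also $|\langle\varphi,\tilde v_j\rangle|\le\tau\sqrt J$ by (13). After this small component is removed, $\sum_j\tilde v_j$ solves the equation in (18) up to an error $\tau\sqrt J$. By (15) it differs from $v$ by at most $\tau\sqrt J$ in $H^1$. Finally, $b_k(\tilde v_j)=0$ for $k\ne j$, and $b_j(\tilde v_j)=b_j(v_j)$. With (20) we conclude
$$\Big|M(\sigma)+\sum_jm_j(\sigma)\Big|\le\tau J.\tag{21}$$

*Identification of the couplings.* For electrons, $\mathcal X_j$ splits into a singlet part, which is free on $F_j$, and a triplet part, which vanishes there. Therefore
$$m_j(\sigma)=m_j^{\rm s}\langle\sigma,\Pi_j\sigma\rangle+m_j^{\rm t}\langle\sigma,(1-\Pi_j)\sigma\rangle,$$
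where $m_j^{\rm s}$ and $m_j^{\rm t}$ belong to the two scalar problems on $T_j$.

The same numbers occur in the other three problems. For the problems on $D_j$, the terms with $k\ne j$ vanish, since all functions in $\mathcal X_k$ then vanish outside $D$. So (19) and (21) give, up to errors $\tau J$,
$$e_j(0)=E_D-m_j^{\rm s},\qquad e_j(\infty)=E_D-m_j^{\rm t},\qquad E_F=E_D-\sum_jm_j^{\rm t}.$$
Thus $J_j=m_j^{\rm s}-m_j^{\rm t}$ up to $\tau J$, and for electrons
$$\Big\|E_D+M-\Big(E_F-\sum_jJ_j\Pi_j\Big)\Big\|\le\tau J .$$
Together with (19) this proves (3). The argument is unchanged if $\mathcal S$ is replaced by a subspace of fixed total spin.

Lastly, $E_1\le\mathcal E_0$, as one sees by putting the first pair in a singlet. By (3) and Lemma 4, $NJ\ge E_F-E_1\ge e^{-C\sqrt\ell}$. Since $N\le e^{\sqrt\ell}$, this gives the lower bound in (2) and completes the proof of (A). ∎

## *Conclusion*

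The lowest multiplet found in [1] for up to four electrons persists for all $N\le\exp(c\,r_s^{2/5})$, and throughout this range it is the spectrum of a Heisenberg chain. For $N\ge\exp(C\,r_s^{2/5})$ further levels lie below its top. They consist of a singlet on the compressed end pair together with a vibrational excitation.

For fixed $N$ and $\lambda$, (2) and (17) place every $J_j$ between $e^{-(4+o(1))\sqrt L}$ and $e^{-c_N\sqrt L}$ as $L\to\infty$. This proves the square root law expected from semiclassical arguments [2,4–6]. The fit $e^{-L/L_\Delta}$ of [1], where $\lambda/L$ was held fixed, therefore does not give the asymptotics at fixed width. For $N=3$, mirror symmetry gives $J_1=J_2$, and (3) places the two doublets at $E_F-3J/2$ and $E_F-J/2$. For larger $N$ symmetry only gives $J_j=J_{N-j}$, and we have not assumed equal couplings.

The result has three limitations:

- The constants in the two thresholds are not matched, so no numerical crossover density for a particular sample follows.
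- The error in (3) is measured against the largest coupling. Much weaker bonds in the interior of a long molecule need not be resolved.
- We have not derived the instanton constants of [4–6].

The exponent $5/2$ comes from hard walls together with unscreened repulsion. On a ring, which has no compressed ends, the same balance of energies suggests the exponent $2$. We have not proved this.
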